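# Equalization of level populations and Haar-random states of the modulated quantum pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum pendulum whose amplitude is modulated periodically and carries an arbitrarily weak, smooth Gaussian fluctuation. The spectral wings of the fluctuation decay as $\exp(-|\tau\omega|^\alpha)$, $0<\alpha\le1$. No truncation, weak-coupling limit or random-phase assumption is used.

We prove that at large times the wave function is close, in the Wasserstein distance of the Hilbert norm, to a uniformly distributed vector on the lowest $N_t\sim(\ln t)^{1/\alpha}/8\tau$ levels of each symmetry class. This holds for every depth and frequency of modulation. It follows that the populations are equalized, that the entropy equals $\ln N_t$ plus an explicit constant plus $o(1)$, and that the energy of a typical realization is asymptotic to $(\ln t)^{2/\alpha}/48\tau^2$.

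## I. Introduction. Setting of the problem

A classical chaotic system forgets its initial state because nearby trajectories separate. Quantum evolution preserves the distance between wave functions, so loss of memory can only concern their statistical distribution. One would like to derive this distribution from the Schrödinger equation.

Ugulava, Chotorlishvili and Nickoladze [1] posed this problem for the periodically modulated pendulum. They averaged over a small error in the modulation depth and divided the population equally at each branch point of the Mathieu characteristics. They concluded that a pure state turns into a uniform mixture of $N$ levels with entropy $\ln N$. The recent theory of Stabel and Anglin [2] gives the entropy produced at a quantum separatrix, with the phases between successive crossings taken to be independent.

The rigorous results known to us for such equations concern Sobolev norms. Bourgain [3] proved a bound $t^\varepsilon$ for smooth potentials and constructed potentials that produce growth. Wang [4] proved $\|\psi\|_{H^s}\le C(\ln t)^{\varsigma s}$, with $\varsigma>3$, for analytic potentials; further upper bounds are in [5]. Nersesyan [6] proved almost sure unboundedness under random forcing, without a rate. Growth on average for a specially constructed random potential is studied in [7]. The closest result is that of Erdoğan, Killip and Schlag [8]: for sufficiently weak Markovian forcing, the mean energy grows as $t^{1/2}$. Uniform distribution of the state vector itself has been studied for driven finite-dimensional systems under the name of Hilbert-space ergodicity [9].

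In this paper we keep the Hamiltonian of [1], but let the small error fluctuate smoothly in time instead of being frozen. We determine the asymptotic law of the whole wave function, at arbitrary coupling and for non-Markovian noise. Equalization of populations and the entropy formula are consequences, and the number of levels is computed rather than assumed.

## II. The Hamiltonian and its symmetry. Main result

Consider on $L^2(\mathbb R/2\pi\mathbb Z)$ the equation

$$i\dot\psi=H(t)\psi,\qquad H(t)=K+l(t)V,\qquad K=-\partial_\varphi^2,\qquad V=\cos2\varphi,\tag{1}$$

where

$$l(t)=\bar l(t)+\xi(t),\qquad \bar l(t)=l_0+\Delta l\cos\nu t .$$

The real numbers $l_0$, $\Delta l$ and $\nu>0$ are arbitrary. The initial state $\psi_0$ is smooth, normalized and nonrandom. The error $\xi$ is a centered stationary Gaussian process with covariance

$$R(t)=\mathsf E\,\xi(t)\xi(0)=\int e^{i\omega t-\Phi(\omega)}\frac{d\omega}{2\pi},\qquad \lim_{\omega\to\infty}\frac{\Phi(\omega)}{(\tau\omega)^\alpha}=1 .\tag{2}$$

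Here $\Phi$ is real, even and Lipschitz, $\tau>0$ and $0<\alpha\le1$. An example with $\alpha=1$ is $R(t)=\xi_0^2\cos(\nu t)/(1+t^2/\tau^2)$. It describes a line of arbitrarily small intensity $\xi_0^2$ and width $1/\tau$ at the modulation frequency.

Let $c_n,s_n$ be the normalized functions $\cos n\varphi$, $\sin n\varphi$. The Hamiltonian preserves four *sectors*: even cosines, even sines, odd cosines and odd sines, where parity refers to $n$. These are the symmetry classes of the Klein group used in [1]. If $Q_a$ are their projectors, the weights $p_a=\|Q_a\psi_0\|^2$ are exactly conserved. Equalization is therefore possible only inside a sector. In particular, the transfer from even to odd Mathieu functions in Eq. (26) of [1] cannot occur for (1).

Let $\Pi_N$ project onto the $c_n,s_n$ with $n\le2N$, and let $\Pi_N^\perp=1-\Pi_N$. The rank $d_a$ of $Q_a\Pi_N$ is $N+1$ for even cosines and $N$ otherwise. Choose independent uniformly distributed unit vectors $x_a$ in the ranges of $Q_a\Pi_N$, and put

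$$\chi_N=\sum_a\sqrt{p_a}\,x_a .$$

For random vectors $x,y$, let $W(x,y)$ be the infimum of $\mathsf E\|x-y\|$ over all couplings of their laws.

**Theorem.** *Under the assumptions above,*

$$\lim_{t\to\infty}W\big(\psi(t),\chi_{N_t}\big)=0,\qquad N_t=\Big\lfloor\frac{(\ln t)^{1/\alpha}}{8\tau}\Big\rfloor .\tag{3}$$

The value of $N_t$ can be guessed. The gap above the $N$th level of a sector is about $8N$, and the golden rule suggests that it is crossed when $te^{-\Phi(8N)}\sim1$. In Sec. III we prove that higher levels stay empty. In Sec. IV we prove that lower levels are completely mixed.

Below, $N$ is large. Constants $C,c$ may depend on the data and on fixed auxiliary numbers $\delta,b,J,q$, but not on $N,t,k,j$.

## III. An almost conserved projector. The boundary of the populated region

**Proposition 1.** *For every $\delta\in(0,1)$ and every positive integer $J$,*

$$\mathsf E\|\Pi_N^\perp\psi(t)\|^2\le C\big(N^{-J}+t\,e^{-(1-\delta)(8\tau N)^\alpha}\big).\tag{4}$$

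*Moreover, with $t_*=\exp N^{\alpha/2}$,*

$$\mathsf E\sup_{s\le t_*}\|\Pi_N^\perp\psi(s)\|^2\le CN^{-1/4}.\tag{5}$$

We use Nenciu's superadiabatic projector [10]. Estimating its remainder in norm loses the constant in the exponent of (4), so we estimate its mean value instead. Write $\langle A\rangle_t=\langle\psi(t),A\psi(t)\rangle$.

*Averages of products of the field.* Put $b_0=(\tau\alpha^{1/\alpha})^{-1}$. For every $b>b_0$,

$$\|R^{(j)}\|_{L^1}+\|R^{(j)}\|_\infty+\|\bar l^{(j)}\|_\infty\le Cb^j\,j!^{1/\alpha}.\tag{6}$$

Indeed, the first two norms are controlled by the $H^1$ and $L^1$ norms of $\omega^je^{-\Phi}$, and $\Phi'$ is bounded. For $\tau'<\tau$ we have $e^{-\Phi}\le C(1+\omega^2)^{-1}e^{-|\tau'\omega|^\alpha}$. Finally, the inequality $x^j\le j!\,e^x$ with $x=\alpha|\tau'\omega|^\alpha$ gives

$$|\omega|^je^{-|\tau'\omega|^\alpha}\le(\tau'\alpha^{1/\alpha})^{-j}j!^{1/\alpha}.$$

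A *word of type $(k,j)$* is an expression

$$\lambda(t)=\mathcal D_1\cdots\mathcal D_j\,[\,l(t_1)\cdots l(t_k)\,]\big|_{t_1=\dots=t_k=t},$$

where each $\mathcal D_i$ is a sum of some of the derivatives $\partial/\partial t_r$. Products and time derivatives of words are words. We claim that for every bounded nonrandom $A$, every $b>b_0$ and all $t\ge0$,

$$|\mathsf E\,\lambda(t)\langle A\rangle_t|\le\|A\|\,(C\sqrt k)^k\,b^j j!^{1/\alpha}.\tag{7}$$

The $r$th functional derivative of $\langle A\rangle_t$ with respect to $\xi$ is the expectation value of an $r$-fold commutator with unitary conjugates of $V$. It is therefore bounded by $2^r\|A\|$.

Gaussian integration by parts expresses $\mathsf E\,l(t_1)\cdots l(t_k)\langle A\rangle_t$ as a sum of products of at most $k$ factors. Each factor is $\bar l(t_i)$, or $R(t_i-t_{i'})$, or $R(t_i-s)$, and the variables $s$ are integrated against the mean functional derivative. The number of products is $\mathsf E(2+z)^k\le(3\sqrt k)^k$, where $z$ is standard normal.

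Each $\mathcal D_i$ acts on each factor as $0$ or $\pm1$ times its derivative. By (6) and the Leibniz rule, one product contributes at most

$$\|A\|C^kb^j\sum_{j_1+\dots+j_k=j}j!\prod_i j_i!^{1/\alpha-1}\le\|A\|C^kb^jj!^{1/\alpha}\binom{j+k-1}{j}.$$

The binomial coefficient is at most $\delta^{-k}(1-\delta)^{-j}$ for any $\delta\in(0,1)$. Since $b>b_0$ is arbitrary, (7) follows.

*The projector.* Put $\Pi=\Pi_N$ and $g=8N$. Superscripts d and od denote block-diagonal and off-diagonal parts with respect to $\Pi$. In each sector the two blocks of $K$ are separated by a gap of at least $g$. Hence, for an off-diagonal $Y$ that preserves the sectors, the equation $[K,X]=Y$ has an off-diagonal solution with $\|X\|\le\|Y\|/g$. Its lower block is $\int_0^\infty e^{-sK}\Pi^\perp Y\Pi e^{sK}ds$, and the upper block is analogous.

Define a formal series $P=\sum P_{kj}$. Set $P_{00}=\Pi$, $P_{0j}=0$ for $j>0$, and $P_{k,-1}=0$. For $k\ge1$ set

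$$\begin{aligned}
i[K,P_{kj}^{\rm od}]&=-\big(\dot P_{k,j-1}+il[V,P_{k-1,j}]\big)^{\rm od},\\
P_{kj}^{\rm d}&=(1-2\Pi)\sum_{0<k'<k}\ \sum_{j'\le j}\big(P_{k'j'}P_{k-k',j-j'}\big)^{\rm d}.
\end{aligned}\tag{8}$$

By construction $P^2-P$ is off-diagonal. It commutes with $P$, so its lowest-order term commutes with $\Pi$ and must vanish. Thus $P^2=P$.

Similarly, $Y=\dot P+i[H,P]$ is block-diagonal by construction. Since $Y=PY+YP$, its lowest-order term is also off-diagonal. Thus $Y=0$ order by order.

Each $P_{kj}$ with $k\ge1$ is a finite sum of terms $\lambda(t)A$, with $\lambda$ of type $(k,j)$. Since $V$ couples only neighboring levels of a sector, each $A$ is supported in the range of $\Pi_{N+k}-\Pi_{N-k}$, where $\Pi_n=0$ for $n<0$.

By (8), $\sum\|A\|\le g^{-k-j}\gamma_{kj}$, where the series $\gamma=\sum_{k\ge1,\,j\ge0}\gamma_{kj}x^ky^j$ is generated by iterating

$$\gamma=y\gamma+2x(1+\gamma)+\gamma^2 .$$

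For $y=1-\delta$ and $x=\delta^2/12$ the right side maps $[0,\delta/2]$ into itself. Hence $\gamma_{kj}\le(12/\delta^2)^k(1-\delta)^{-j}$. Together with (7) this gives, for every $b>b_0$,

$$|\mathsf E\langle P_{kj}\rangle_t|\le(C\sqrt k/g)^k\beta_j,\qquad\beta_j=(b/g)^jj!^{1/\alpha}.\tag{9}$$

The same bound, multiplied by $g$, holds for $\dot P_{k,j-1}$ and $l[V,P_{k-1,j}]$.

The numbers $\beta_j$ decrease up to $j=\Lambda=\lfloor(g/b)^\alpha\rfloor$. Let $\tilde P=\sum_{k<g,\,j<\Lambda}P_{kj}$. Only the boundary terms survive in its derivative:

$$\frac d{dt}\langle\tilde P\rangle_t=\sum_{k<g}\langle\dot P_{k,\Lambda-1}\rangle_t+\sum_{j<\Lambda}\langle il[V,P_{g-1,j}]\rangle_t .$$

Stirling's formula gives $\ln\beta_\Lambda\sim-(g/b)^\alpha/\alpha$, and $(g/b_0)^\alpha/\alpha=(\tau g)^\alpha$. For $b$ close to $b_0$ we obtain

$$\Big|\frac d{dt}\mathsf E\langle\tilde P\rangle_t\Big|\le Cg\beta_\Lambda+g\Lambda(C/\sqrt g)^g\le Ce^{-(1-\delta)(\tau g)^\alpha}.\tag{10}$$

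*Proof of (4).* Put $T_N=\sup_{s\le t}\mathsf E\|\Pi_N^\perp\psi(s)\|^2$. By (9), the terms of $\tilde P-\Pi$ with $k>J$ or $j>J$ have total mean $O(N^{-J})$.

In each of the finitely many other terms, $\|A\|\le C/N$ and $A$ is supported in the range of $\Pi_{N-J}^\perp$. The word $\lambda$ has bounded moments of all orders. Splitting according to whether $|\lambda|\le N^{1/2}$ bounds the mean of the term by $CN^{-1/2}T_{N-J}+CN^{-J}$. Integrating (10) therefore gives

$$T_N\le CN^{-1/2}T_{N-J}+CN^{-J}+Cte^{-(1-\delta)(8\tau N)^\alpha}.$$

Iterating $2J$ times proves (4).

*Proof of (5).* The variance of $\xi^{(j)}$ is $|R^{(2j)}(0)|$. On each unit interval use $\sup|f|\le\int(|f|+|f'|)$, and take Gaussian moments of order $\ln t_*$. For a large constant $b_1$, summation over $j$ with the help of (6) gives

$$\mathsf E\,\Xi\le C\sqrt{\ln t_*}\le CN^{1/4},\qquad\Xi=\sup_j\sup_{s\le t_*}\frac{|l^{(j)}(s)|}{b_1^jj!^{1/\alpha}} .$$

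Thus $\Xi\le N^{1/2}$ except with probability $O(N^{-1/4})$. On this event the Leibniz rule bounds every word by $(2N^{1/2})^k(2b_1)^jj!^{1/\alpha}$.

The preceding estimates then hold in operator norm, with $b=3b_1$ and with $\sqrt k$ replaced by $N^{1/2}$. They give $\|\tilde P-\Pi\|\le CN^{-1/2}$ and $|d\langle\tilde P\rangle_s/ds|\le Ce^{-cN^\alpha}$ for $s\le t_*$. This proves (5). ∎

## IV. Loss of memory. Passage to the uniform distribution

Fix $\delta\in(0,1/2)$ and put

$$N=\lfloor(1-\delta)N_t\rfloor,\qquad N'=\lceil(1+\delta)N_t\rceil .$$

By (4), applied with a smaller $\delta$, the mean weight outside $\Pi_{N'}$ is $O(N^{-J})$ for every $J$, at all times up to $t$.

**Proposition 2.** *There is a random unitary operator $U$, preserving the sectors and independent of $\chi_N$, such that*

$$W(\psi(t),U\chi_N)=O(N^{-1/16}).\tag{11}$$

We extract from the noise very weak independent pulses that can rotate the lowest $N$ levels arbitrarily. An entropy argument then shows that the law of the later evolution is almost unchanged by such a rotation. Small entropy increments were used to prove near invariance for random walks on groups in [11].

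*The pulses.* For the free rotor, $e^{iKs}Ve^{-iKs}=\sum_{n\in\mathbb Z}e^{4ins}V_n$, where $V_{-n}=V_n^\dagger$ and

$$V_0=\tfrac12\big(|c_1\rangle\langle c_1|-|s_1\rangle\langle s_1|\big),\qquad V_1=\tfrac1{\sqrt2}|c_2\rangle\langle c_0|,$$

$$V_n=\tfrac12\big(|c_{n+1}\rangle\langle c_{n-1}|+|s_{n+1}\rangle\langle s_{n-1}|\big),\qquad n\ge2 .$$

Define $w$ by its Fourier transform,

$$\hat w(\omega)=e^{-\omega^2/2}\,\frac{\sin(\pi\omega/4)}{\pi\omega/4}.$$

Then $|w(s)|\le Ce^{-s^2/3}$, and $\hat w$ vanishes at all nonzero multiples of 4. Let $f_r$ run through the functions $w(s)\cos4ns$ and $w(s)\sin4ns$ with $0\le n<2N$. The operators

$$X_r=\int f_r(s)\,e^{iKs}Ve^{-iKs}ds$$

are exactly $(V_n+V_n^\dagger)/2$ and $(V_n^\dagger-V_n)/2i$.

Let $G=\prod_aSU(d_a)$ act on the range of $\Pi_N$, and as the identity on its complement. We claim that every $u\in G$ can be written as

$$u=\prod_ie^{-i\theta_iX_{r_i}},\qquad\sum_i|\theta_i|\le CN^4.\tag{12}$$

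Call $\sum|\theta_i|$ the cost. By Givens elimination, every element of $SU(d)$ is a product of $O(d^2)$ rotations of neighboring pairs of levels. The generators with $n\ge2$ therefore produce any *twin* at cost $O(N^2)$. By a twin we mean one matrix of $SU(N)$ acting on both $(c_2,\dots,c_{2N})$ and $(s_2,\dots,s_{2N})$, or on both odd families.

The generators with $n=1$ rotate $(c_0,c_2)$ alone. Conjugation by twins gives the rotations of $(c_0,c_{2n})$, and three of these rotate any pair of even cosines.

For the odd sectors, let $u$ be a twin exchanging the indices 1 and 3 up to sign. Then $e^{i\theta V_0}ue^{-i\theta V_0}u^{-1}$ acts as $\mathrm{diag}(e^{i\theta/2},e^{-i\theta/2})$ on $(c_1,c_3)$, and as its inverse on $(s_1,s_3)$. Multiplication by a diagonal twin leaves $\mathrm{diag}(e^{i\theta},e^{-i\theta})$ on $(c_1,c_3)$ alone. Its conjugates by twins rotate any pair of odd cosines.

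Thus each cosine factor of $G$ is reached at cost $O(N^4)$. The sine factors follow on dividing a twin by its cosine part. This proves (12).

*Extraction of the pulses from the noise.* Let $L$ be the least multiple of $4\pi/\nu$ with $L\ge N$. Divide time into blocks $[jL,(j+1)L]$ with centers $t_j$, so that $\bar l(t_j+s)=\bar l(s)$. With independent standard normal variables $\eta_{jr}$, put

$$\zeta(s)=\epsilon\sum_{j\in\mathbb Z}\sum_r\eta_{jr}f_r(s-t_j),\qquad\epsilon^2=N^{-4}\min_{|\omega|\le8N}e^{-\Phi(\omega)}=t^{-(1-\delta)^\alpha+o(1)}.\tag{13}$$

Since $\Phi$ is Lipschitz, $\epsilon^2(1+\omega^2)|\hat f_r(\omega)|^2\le CN^{-2}e^{-\Phi(\omega)}$. For a test function $h$, the sampling inequality $\sum_j|f(t_j)|^2\le C\|f\|_{H^1}^2$ then gives

$$\mathrm{Var}\int h\zeta\le C\epsilon^2\sum_r\int(1+\omega^2)|\hat f_r|^2|\hat h|^2d\omega\le\frac CN\,\mathrm{Var}\int h\xi .$$

We may therefore realize $\xi=\xi'+\zeta$, where $\xi'$ is Gaussian and independent of the $\eta_{jr}$. The law of $\xi'$ is invariant under shifts by $L$.

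From now on each pulse is cut off outside its own block. By Duhamel's formula, the mean of the largest resulting change in $\psi(s)$, $s\le t$, is at most $CNte^{-cL^2}=O(e^{-N})$. Given $\xi'$, the block propagators $U_j$ are now independent. We write $\mathsf E'$ for expectation given $\xi'$.

*Quiet blocks.* Put $\kappa=N^{-8}$, and let $\|\cdot\|_*$ be the $L^1$ norm on $[-\ln N,\ln N]$. Call a block *early* if it lies in $[0,t_*]$, and *quiet* if $\|\bar l+\xi'(t_j+\cdot)\|_*\le\kappa$. We show that an early quiet block exists with probability $1-O(1/N)$.

For a centered Gaussian process, the Anderson and Cameron–Martin inequalities [12] state that

$$e^{-\|h\|_{\rm CM}^2/2}\,\mathsf P(\|\xi\|_*\le x)\le\mathsf P(\|\xi+h\|_*\le x)\le\mathsf P(\|\xi\|_*\le x).$$

In our case $\|h\|_{\rm CM}^2=\int|\hat h|^2e^{\Phi}d\omega/2\pi$.

Fix an integer $q$. With probability at least $1/2$, the $C^q$ norm of $\xi$ on $[-\ln N,\ln N]$ is at most $C\ln N$. Piecewise Taylor approximation covers all such functions by $\exp(CN^{9/q})$ balls of radius $\kappa/4$. The right inequality then gives

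$$\mathsf P(\|\xi\|_*\le\kappa/4)\ge\tfrac12\exp(-CN^{9/q}).$$

Let $h$ be $\bar l$ times the convolution of the indicator of $[-2\ln N,2\ln N]$ with the standard Gaussian density. Then $\|h-\bar l\|_*\le\kappa/4$ and $\|h\|_{\rm CM}^2=O(\ln^2N)$. For large $q$ the left inequality yields

$$\mathsf P(\|\bar l+\xi\|_*\le\kappa/2)\ge\exp(-N^{\alpha/5}).\tag{14}$$

To obtain independent trials, represent $\xi$ as the convolution of white noise with the kernel $R_{1/2}$ whose Fourier transform is $e^{-\Phi/2}\in H^1$. Thus $\int s^2R_{1/2}(s)^2ds<\infty$. Choose $\lceil\exp N^{\alpha/4}\rceil$ early block centers with spacing $L_1\sim\exp N^{\alpha/3}$. Near each center, keep only the white noise within distance $L_1/2$ of it.

The resulting processes are independent, and each differs from $\xi$ by $O(\ln N/L_1)$ in mean norm. By Markov's inequality, all these differences are below $\kappa/8$, except with probability $O(\exp(-\frac12N^{\alpha/3}))$. By (14), each process lies within $5\kappa/8$ of $-\bar l$ with probability at least $\frac12\exp(-N^{\alpha/5})$. At least one therefore does so with probability $1-O(1/N)$.

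Finally, $\mathsf E\int_0^{t_*}|\zeta|\le C\epsilon Nt_*=o(\kappa/N)$. Replacing $\xi$ by $\xi'$ thus changes the norm by at most $\kappa/4$ with probability $1-O(1/N)$. This proves the assertion.

Let $U'_-$ and $U'_+$ be the propagators of the field $\bar l+\xi'$ over the first and second halves of block $j$. In the interaction picture,

$$U_j=U'_+v_jU'_-,\qquad v_j=1-i\epsilon\sum_r\eta_{jr}X_{jr}+O\Big(\epsilon^2\big(\textstyle\sum_r|\eta_{jr}|\big)^2\Big).\tag{15}$$

Here $X_{jr}$ is defined like $X_r$, with the integral restricted to $|s|\le L/2$ and with $e^{-iKs}$ replaced by the propagator of $\bar l+\xi'$ from $t_j$ to $t_j+s$. In a quiet block these two propagators differ by at most $\kappa$ for $|s|\le\ln N$. The tail of $w$ beyond this interval is $o(\kappa)$. Hence

$$\|X_{jr}-X_r\|\le C\kappa\quad\text{in a quiet block.}\tag{16}$$

*The entropy argument.* Let $M$ be a bounded operator with values in the range of $\Pi_{N'}$, regarded as a matrix with $4N'+1$ rows. Let $\mu[M]$ be the law of $M+\sigma Z$. Here $\sigma=N^{-2}$, and the real and imaginary parts of the entries of $Z$ are independent standard normals. Write $D(\cdot|\cdot)$ for relative entropy and $\|\cdot\|_{\rm TV}$ for the $L^1$ distance between densities.

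The density of $\mu[M]$ with respect to $\mu[0]$ is

$$\exp\big(\mathrm{Re}\,\mathrm{Tr}(M^\dagger Z)/\sigma-\|M\|_{\rm HS}^2/2\sigma^2\big).$$

This formula has three consequences.

- (a) $D(\mu[M]\,|\,\mu[0])=\|M\|_{\rm HS}^2/2\sigma^2$.
- (b) The first and second derivatives of $M\mapsto\mu[M]$, from the Hilbert–Schmidt norm to the TV norm, are bounded by $1/\sigma$ and $2/\sigma^2$.
- (c) Distances and relative entropies between mixtures of these measures do not change if all $M$ are multiplied on the right by one unitary operator. The reason is that this operation preserves the law of $Z$.

For $j\le m$ put

$$M_{jm}=\Pi_{N'}U_{m-1}\cdots U_j,\qquad\mu_{jm}=\mathsf E'\mu[M_{jm}],\qquad D_{jm}=D(\mu_{jm}|\mu[0]).$$

By (a) and convexity, $0\le D_{jm}\le CN^5$. For $j<m$ and a bounded operator $v$, put

$$F(v)=\mathsf E'\mu[M_{j+1,m}U'_+vU'_-].$$

Then $\mu_{jm}=\mathsf E'F(v_j)$. By (c), $D(F(v)|\mu[0])=D_{j+1,m}$ for unitary $v$. The chain rule and Pinsker's inequality give

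$$\Delta_{jm}:=D_{j+1,m}-D_{jm}=\mathsf E'D(F(v_j)|\mu_{jm})\ge\tfrac12\mathsf E'\|F(v_j)-\mu_{jm}\|_{\rm TV}^2 .\tag{17}$$

By stationarity, $\mathsf ED_{jm}$ depends only on $m-j$. The sum $\sum_{m>j}\mathsf E\Delta_{jm}$ therefore telescopes and is at most $CN^5$. There are $t^{o(1)}$ early blocks. Consequently there is a nonrandom $m$, with $t_*\le mL\le t$, such that

$$\sum_{j\ \rm early}\mathsf E\Delta_{jm}\le t^{-1+o(1)} .$$

Compare this with (13). With probability $1-O(1/N)$, all early blocks satisfy $\Delta_{jm}\le\epsilon^2\kappa^2$, and one of them is quiet. This is the step that requires $N<N_t$.

Fix such a $\xi'$, and let $j$ be the first early quiet block. By (17) and the Cauchy–Schwarz inequality,

$$\|\mathsf E'\eta_{jr}F(v_j)\|_{\rm TV}\le\sqrt2\,\epsilon\kappa .$$

By (b), the first two derivatives of $F$ with respect to the operator norm are $O(N^{5/2})$ and $O(N^5)$. Inserting (15) in Taylor's formula gives

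$$\mathsf E'\eta_{jr}F(v_j)=\epsilon\,dF(1)[-iX_{jr}]+O(\epsilon^2N^7).$$

Together with (16), this yields $\|dF(1)[-iX_r]\|_{\rm TV}\le CN^{-11/2}$. By (c), the same number bounds the speed of the curve $\theta\mapsto F(e^{-i\theta X_r}u)$ for every unitary $u$. Hence, by (12),

$$\|F(u)-F(1)\|_{\rm TV}\le CN^{-3/2}\qquad\text{for all }u\in G.\tag{18}$$

*Return to the wave function.* Write $\psi(mL)=\tilde U\phi$, where

$$\tilde U=U_{m-1}\cdots U_{j+1}U'_+,\qquad\phi=v_jU'_-\psi(jL).$$

Given $\xi'$, these two are independent. Fix $\phi$, and apply the random matrices with laws $F(u)$ and $F(1)$ to the vector $(U'_-)^{-1}\phi$. The term $\sigma Z$ contributes a vector of mean length $O(N^{-3/2})$. By (18), the conditional laws of $\Pi_{N'}\tilde U\phi$ and $\Pi_{N'}\tilde Uu\phi$ are thus at $W$-distance $O(N^{-3/2})$.

Now draw $u$ independently from the Haar measure of $G$. The vector $\phi$ has sector weights $p_a$. It lies within $2\|\Pi_N^\perp\phi\|$ of a vector $\phi'$ in the range of $\Pi_N$ with the same weights, and $u\phi'$ has the law of $\chi_N$. Moreover, $\|\phi-\psi(t_j)\|\le C\epsilon\sum_r|\eta_{jr}|$, so (5) gives $\mathsf E\|\Pi_N^\perp\phi\|=O(N^{-1/8})$.

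Set $\tilde U=1$ for the exceptional $\xi'$. We have shown that the conditional distance between $\Pi_{N'}\psi(mL)$ and $\Pi_{N'}\tilde U\chi_N$ has mean $O(N^{-1/8})$. The first vector has mean squared norm $1-O(1/N)$. Hence

$$\mathsf E\|\Pi_{N'}^\perp\tilde U\chi_N\|^2=O(N^{-1/8}),$$

and both projectors can be dropped at the cost $O(N^{-1/16})$. Finally, apply to both vectors the conditionally independent propagator from $mL$ to $t$, and average over $\xi'$. This proves (11). ∎

*Proof of the theorem.* Let $x,x'$ be uniform unit vectors in the ranges of orthogonal projectors $\mathcal P,\mathcal P'$ of ranks $d,d'\ge2$. Couple them by normalizing $\mathcal Pz$ and $\mathcal P'z$, where $z$ is a standard complex Gaussian vector. Then $\|x-x'\|\le2\|\mathcal Pz-\mathcal P'z\|/\|\mathcal Pz\|$, and $\mathsf E\|\mathcal Pz\|^{-2}=1/(d-1)$. Hence

$$W(x,x')^2\le\frac{4\,\mathrm{Tr}(\mathcal P-\mathcal P')^2}{d-1}=\frac{4\big(d'-d+2d\,\mathsf E\|(1-\mathcal P')x\|^2\big)}{d-1}.\tag{19}$$

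Apply this, for given $U$, to $\mathcal P=UQ_a\Pi_NU^\dagger$ and $\mathcal P'=Q_a\Pi_{N'}$ in each sector with $p_a>0$. By (4) and (11), $\mathsf E\|\Pi_{N'}^\perp U\chi_N\|^2\to0$. Thus

$$W(U\chi_N,\chi_{N'})\le C_0\sqrt\delta+o(1),$$

with an absolute constant $C_0$. By (19), the same bound holds for $W(\chi_{N_t},\chi_{N'})$. Combining these with (11), and letting $t\to\infty$ and then $\delta\to0$, proves (3). ∎

## V. Populations and entropy. Energy taken from the field

The projector onto the lowest $d_a$ eigenfunctions of $K+l_0V$ in sector $a$ differs from $Q_a\Pi_N$ by $O(1/N)$ in norm, since the gap is at least $8N$. By (19), the theorem is unchanged if $\chi_N$ is built from Mathieu functions.

*Populations.* Let $\rho(t)=\mathsf E|\psi(t)\rangle\langle\psi(t)|$. The trace distance between mean density matrices is at most $2W$, so

$$\|\rho(t)-\rho_{N_t}\|_1\to0,\qquad\rho_N=\sum_a\frac{p_a}{d_a}Q_a\Pi_N .\tag{20}$$

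Thus the pure state becomes a mixture with equal populations inside each sector.

The theorem also describes single realizations. If $p_a>0$, the histogram of the populations of the lowest $N_t$ levels of sector $a$, multiplied by $N_t/p_a$, converges in probability to the Porter–Thomas law $e^{-x}dx$. This holds for $\chi_{N_t}$ by the law of large numbers. It carries over to $\psi$ because the mean square difference of the rescaled amplitudes is at most $\|\psi-\chi_{N_t}\|^2/p_a$.

*Entropy.* We claim that

$$S(t)=-\mathrm{Tr}\,\rho\ln\rho=\frac1\alpha\ln\ln t-\ln(8\tau)-\sum_ap_a\ln p_a+o(1).\tag{21}$$

Discard the sectors with $p_a=0$. For the upper bound, take $\Theta=\rho_{N'}+\Pi_{N'}^\perp K^{-1}$, whose trace is $1+o(1)$. Positivity of relative entropy gives

$$S\le-\mathrm{Tr}\,\rho\ln\Theta+o(1)\le\sum_ap_a\ln\frac{N'+1}{p_a}+\mathrm{Tr}(\rho\,\Pi_{N'}^\perp\ln K)+o(1).$$

The middle term tends to zero by (4).

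For the lower bound, let $\rho'=\Pi_{N'}\mathsf E(U\rho_NU^\dagger)\Pi_{N'}$. By (4) and (11), $\|\rho-\rho'\|_1=O(N^{-1/16})$. The operator $\rho'$ preserves the sectors. In sector $a$ it has trace $p_a+O(N^{-1/16})$ and eigenvalues at most $p_a/N$. Therefore

$$-\mathrm{Tr}\,\rho'\ln\rho'\ge\sum_ap_a\ln\frac N{p_a}-o(1).$$

The ordered eigenvalues of $\rho$ and $\rho'$ differ in $\ell^1$ by at most $\|\rho-\rho'\|_1$. The function $-x\ln x$ is concave, and for small increments it is its own modulus of continuity. The largest $4N'+1$ eigenvalues of $\rho$ thus contribute at least $-\mathrm{Tr}\,\rho'\ln\rho'-O(N^{-1/16}\ln N)$ to $S$. The others contribute nonnegative terms. Letting $\delta\to0$ proves (21).

*Energy.* For every $q>0$,

$$\mathsf E\,\Big|\frac{\langle K^q\rangle_t}{(2N_t)^{2q}}-\frac1{2q+1}\Big|\to0 .\tag{22}$$

Indeed, by (4) the part of $K^q$ outside $\Pi_{2N_t}$ has mean tending to zero. The remaining part, divided by $(2N_t)^{2q}$, has norm at most $4^q$, so by (3) it may be evaluated on $\chi_{N_t}$. There its mean tends to $\int_0^1x^{2q}dx$, and its variance is $O(1/N_t)$.

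Formula (22) gives the exact asymptotics of all Sobolev norms of positive order. In particular, in probability and in mean,

$$\langle K+l_0V\rangle_t\sim\frac{(\ln t)^{2/\alpha}}{48\,\tau^2}.\tag{23}$$

## VI. Conclusions. Comparison with the kinetic picture

In the classical theory of stochastic acceleration, the growth of energy is governed by the high-frequency wing of the noise spectrum [13]. Equations (3) and (23) establish the same principle for the quantum pendulum. The leading asymptotics depend on $\tau$ and $\alpha$, but not on $l_0$, $\Delta l$, $\nu$ or the intensity of the noise. Below the boundary $N_t$, the wave function is a random superposition of the kind Berry proposed for chaotic eigenstates [14].

The conclusions of [1] that the state becomes mixed, that populations equalize and that the entropy is the logarithm of the number of levels are thereby proved for a fluctuating error, with two corrections. First, equalization takes place separately in each symmetry sector. Second, the number of levels is ultimately set by the spectral wing rather than by the separatrix, and it never stops growing. The growth is slow enough to resemble saturation: multiplying $t$ by any fixed factor changes the entropy only by $o(1)$.

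The theorem is asymptotic, and we have not estimated the time at which this regime sets in. It does not cover a strictly frozen error, or spectra that decay faster than exponentially.
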